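\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\one{\mathbf{1}}
\def\cO{\mathcal{O}}
\def\tr{\mathrm{tr}\,}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\em #2}\par\medskip}
\title{Solutions to the Painlev\'e VI equation without poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
For arbitrary parameters, we classify the solutions of Painlev\'e VI, other than Riccati solutions, whose branches have no poles in $\C\backslash\{0,1\}$. We also determine which irreducible representations with non-scalar local monodromies do not occur as the monodromy of a Heun equation with prescribed exponents.

AMS Class.: 34M55, 34M56, 34M35. Keywords: Painlev\'e equations, Heun's equation, monodromy, modular group.
\end{abstract}

The sixth Painlev\'e equation for a function $y(t)$ is
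\begin{equation}\label{pvi}
\begin{aligned}
y''&=\frac12\left(\frac1y+\frac1{y-1}+\frac1{y-t}\right)(y')^2-
\left(\frac1t+\frac1{t-1}+\frac1{y-t}\right)y'\\
&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\left[\alpha+\beta\frac{t}{y^2}+\gamma
\frac{t-1}{(y-1)^2}+\delta\frac{t(t-1)}{(y-t)^2}\right].
\end{aligned}
\end{equation}
Its solutions are meromorphic on the universal covering $H$ of $D=\C\backslash\{0,1\}$. We write
$$(x_0,x_1,x_2,x_3)=(\infty,0,1,t),\qquad
(\alpha,-\beta,\gamma,1/2-\delta)=(\kappa_0^2,\kappa_1^2,\kappa_2^2,\kappa_3^2)/2.$$
A solution {\em omits} $x_i$ if none of its branches takes this value at a point of $D$.

Eremenko, Gabrielov and Hinkkanen \cite{EGH} listed the solutions which omit all four $x_i$. Their argument rests on a theorem of Earle and uses all four conditions. Here we keep only one condition. As the symmetries of (\ref{pvi}) permute the $x_i$, the question is:

{\em Which solutions of Painlev\'e VI have no poles?}

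The earlier results known to us concern equations equivalent to Picard's, whose solutions are explicit. When $\kappa=(3/2,1/2,1/2,1/2)$, there are exactly four solutions without poles \cite{CKL}. When $\kappa=(1/2,1/2,1/2,1/2)$, the poles of algebraic solutions were counted in \cite{CKLW}.

We answer the question for all parameters, with one restriction: we do not treat Riccati solutions, which are expressed in terms of hypergeometric functions. These exist only if some $\kappa_i$ is an integer or some sum $\sum\pm\kappa_i$ is an odd integer. For the other solutions the answer is as follows. Transcendental solutions without poles exist exactly when
$$\alpha=0,\qquad \kappa_1,\kappa_2,\kappa_3\in\R,\qquad|\kappa_1|+|\kappa_2|+|\kappa_3|<1,$$
and then they depend on two real parameters. When $\alpha\neq0$, solutions without poles are algebraic, and they occur for nine families and $29$ isolated sets of parameters.

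The question is tied to Poincar\'e's problem on the existence of a second order Fuchsian equation with given monodromy. That problem is well understood for closed surfaces \cite{GKM}, and for punctured surfaces when the exponents are free to change by integers \cite{FG}. We need, and obtain, the answer for four singular points on the sphere with the exponents fixed exactly.
\medskip

We first recall the monodromy data; see \cite{IIS,BG,CL,LT} for the facts stated here without proof. The letter $j$ takes the values $1,2,3$, and when $j,k,l$ appear together, $\{j,k,l\}=\{1,2,3\}$. Let $e_0,\ldots,e_3$ be the standard basis of $\C^4$ and $\one=(1,1,1,1)$. An integer vector is {\em odd} if the sum of its entries is odd.

For $\theta\in\C^4$ consider matrices $M_i\in SL(2,\C)$ with $M_1M_2M_3M_0=I$ and $\tr M_i=a_i=2\cos\pi\theta_i$. The traces $X_j=\tr M_kM_l$ lie on the cubic surface
$$S_\theta:\quad X_1X_2X_3+\sum_jX_j^2=\sum_j(a_0a_j+a_ka_l)X_j+4-\sum_ia_i^2-a_0a_1a_2a_3.$$
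Its smooth points are the conjugacy classes of irreducible representations in which no $M_i$ is scalar. The group $\Gamma[2]=\pi_1(D)$ acts on $S_\theta$, and loops around $t=1,0,\infty$ act by maps $T_1,T_2,T_3$, where $T_j$ preserves $X_j$.

For $\theta=\kappa\pm e_0$, the germs of non-Riccati solutions of (\ref{pvi}) correspond bijectively to the smooth points of $S_\theta$, and analytic continuation corresponds to the action of $\Gamma[2]$. A solution is algebraic if and only if its orbit is finite \cite{I1,LT}.

For $X_j=2\cos\pi s\neq\pm2$, the section of $S_\theta$ is the conic
\begin{equation}\label{conic}
\xi^2+X_j\xi\eta+\eta^2=\frac{P_j(X_j)}{4-X_j^2},\qquad P_j(x)=\prod_\ell(x-2\cos\pi\ell).
\end{equation}
Here $\xi,\eta$ are the coordinates $X_k,X_l$ measured from the center, and $\ell$ runs over the four {\em forms} $\theta_0\pm\theta_j$, $\theta_k\pm\theta_l$. The map $T_j$ rotates this conic through the angle $2\pi s$.

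Let $R$ consist of the $24$ vectors $\pm e_i$, $(\pm1,\pm1,\pm1,\pm1)/2$, and let $W$ be the group generated by the reflections in them. For each $j$, it permutes the four forms, up to sign, in all possible ways. The lattice $L$ generated by $2R$ consists of the integer vectors whose entries all have the same parity. We have $S_{\theta'}=S_\theta$ exactly when $\theta'\in W\theta+L$. The Voronoi cell of $L$ is
$$V=\{\theta\in\R^4:\ \max|\theta_i|\leq1,\ \textstyle\sum|\theta_i|\leq2\}.$$

Every real $\theta$ belongs to $W(\lambda-e_0)+L$ for some $\lambda$ with $\lambda_i\geq0$ and $\sum\lambda_i\leq1$. The smooth real part of $S_\theta$ has a bounded component $B$ exactly when $\sum\lambda_i<1$. For any $j$, this component is the smooth part of the closure of the union of the real ellipses (\ref{conic}) with
\begin{equation}\label{range}
\lambda_k+\lambda_l<s<1-\lambda_0-\lambda_j.
\end{equation}
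If some smooth point of $S_\theta$ is a representation in $SU(2)$, then the smooth unitary points are exactly the points of $B$.

Fix a smooth point $X\in S_\theta$ and $t\in H$. There is a unique connection with monodromy $X$ on a bundle of degree $0$ whose residue at $x_i$ has eigenvalues $\pm\theta_i/2$. (For integer $\theta_i$, uniqueness holds because $M_i$ is not scalar.) By irreducibility, the bundle is trivial or $\cO(1)\oplus\cO(-1)$. In the first case we have a system
\begin{equation}\label{system}
\frac{d\Psi}{dz}=\left(\frac{A_1}{z}+\frac{A_2}{z-1}+\frac{A_3}{z-t}\right)\Psi,\qquad\tr A_j=0.
\end{equation}
In the second case, and only then, the matrices $-M_i$ are the monodromy of a Heun equation $\phi''=q(z)\phi$ with exponent differences $\theta_i$ at $x_i$. We then call $t$ a {\em Heun point} of $(\theta,X)$. We say that $(\theta,X)$ is {\em missed} if it has no Heun points in $H$.

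The following statement is well known.

\stm{Proposition 1.}{The poles of a non-Riccati solution with monodromy $X$ are the Heun points of $(\kappa+e_0,X)$ and of $(\kappa-e_0,X)$.}

{\em Proof.} The connection with monodromy $X$ and exponent differences $\kappa_i$ lives on $\cO\oplus\cO(-1)$, and $y(t)$ is the zero of the map $\cO\to\cO(1)$ which it induces \cite{LSS}. So $y(t)=\infty$ exactly when the fiber of $\cO$ at $\infty$ is an eigenline of the residue. The elementary transformations along the eigenlines give, up to a twist, the connections for $\kappa\pm e_0$. The transformed bundle is $\cO\oplus\cO(-2)$ exactly when the eigenline is the fiber of $\cO$.
\medskip

So we have to find the missed pairs. Put $\langle A,A'\rangle=2\,\tr AA'$ and
$$u_j=\langle A_k+A_l,A_k+A_l\rangle,\qquad w=2\langle A_1,[A_2,A_3]\rangle.$$
Then $u_1+u_2+u_3=\theta\cdot\theta$. For fixed $X$ these are meromorphic functions on $H$, rational in $t,y,y'$, where $y$ is the solution with $\kappa=\theta-e_0$ \cite{JM}. Schlesinger's equations and the Gram determinant of $A_1,A_2,A_3$ give
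\begin{equation}\label{ode}
u_1'=-\frac wt,\quad u_2'=\frac w{t-1},\quad
2w'=-\frac{F_1}t+\frac{F_2}{t-1},\quad w^2=F.
\end{equation}
Here $F=u_1u_2(u_1+u_2-\theta\cdot\theta)+(\mbox{an affine function of }u_1,u_2)$, and $F_1,F_2$ are its partial derivatives. The discriminant of $F$ with respect to $u_1$ is $\prod(u_2-\ell^2)$, taken over the four forms with $j=2$.

The products $\langle A_k,A_l\rangle$ and $w$ generate the invariants of a triple of traceless matrices. We will use the following consequence of \cite{KN}:
\begin{itemize}
\item[$(*)$] If the invariants of a sequence of triples converge, then after conjugations and passage to a subsequence the triples converge to an irreducible or a diagonal triple.
\end{itemize}
In particular, if $u=(u_1,u_2,u_3)$ is bounded near a point, then $X$ is realized by a system (\ref{system}) at this point. Thus the Heun points are exactly the poles of $u$.

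The group $W$ acts by Okamoto transformations which change neither $X$ nor $u$ \cite{O,IIS0,B1}. Hence the Heun points of $(\theta,X)$ depend only on $X$ and $W\theta$.

\stm{Proposition 2.}{For each $\theta$, the set of missed points is $\Gamma[2]$-invariant, bounded, and closed in the smooth part of $S_\theta$.}

{\em Proof.} Invariance is clear. Fix a closed disk $|t-t_0|\leq\varrho$ in $D$, and put $g=\max(|u_1|^{1/2},|u_2|^{1/2},|w|^{1/3})$. We claim that $g(t_0)$ is bounded over all solutions of (\ref{ode}) holomorphic in this disk. We use Zalcman's rescaling argument.

Suppose that $g_n(t_0)\to\infty$. Let $t_n$ maximize $(\varrho-|t-t_0|)g_n(t)$, and put $\epsilon_n=1/g_n(t_n)$. We may assume that $t_n\to t_*$. Along a subsequence, the functions $\epsilon_n^2u_1,\ \epsilon_n^2u_2,\ \epsilon_n^3w$, evaluated at $t_n+\epsilon_nz$, converge to entire functions bounded by $1$, not all zero. So the limits are constants $U_1,U_2,U$. By (\ref{ode}), $U=0$, and the cubic $G=U_1U_2(U_1+U_2)$ satisfies $G=0$ and $G_1/t_*=G_2/(t_*-1)$. On each of the three lines $G=0$ the last equation forces $U_1=U_2=0$. This contradiction proves the claim.

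The traces $X_j$ depend continuously on the triple, so the missed set is bounded by $(*)$. If missed points converge to a smooth point $X$, then the claim and $(*)$ produce a system (\ref{system}) with monodromy $X$ for every $t\in H$. So $X$ is missed.
\medskip

We need two results, due to Cantat and Loray \cite[Theorem C]{CL} and to Mondello and Panov \cite{MP}.

\stm{Theorem A.}{If $S_\theta$ contains an infinite bounded orbit, then $\theta$ is real, and the orbit is a dense subset of $B$.}

In \cite{CL} the group contains $\Gamma[2]$ with index $2$. This makes no difference: the extra generator can be chosen to preserve the ellipses (\ref{conic}), and $T_j$ is an irrational rotation on a dense set of them.

\stm{Theorem B.}{Suppose that $\theta_i>0$, $\sum\theta_i>2$, and the $l^1$ distance from $\theta$ to the odd vectors is greater than $1$. Then there is a metric of curvature $1$ on the sphere with four conic singularities of angles $2\pi\theta_i$ and non-coaxial monodromy.}

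\stm{Proposition 3.}{If $\theta\in V$, then all points of $B$ are missed. Conversely, if $(\theta,X)$ is missed and the orbit of $X$ is infinite, then $\theta\in V$ and $X\in B$.}

{\em Proof.} In the second statement, Proposition 2 and Theorem A show that $\theta$ is real, $X\in B$, and all of $B$ is missed. So it suffices to prove that, when $B$ exists, it is entirely missed if and only if $\theta\in V$.

Put $c=(1-\sum\lambda_i)/2\in(0,1/2]$ and $p=\lambda+c\one\in(0,1)^4$. The reflection in $\one/2$ sends $\lambda-e_0$ to $p-e_0$. As $V$ is $W$-invariant, we may assume that $\theta\in p-e_0+L$. The $l^1$ distances from $p$ to the even vertices of the unit cube are
$$1+2c,\qquad3-2c,\qquad2\pm(\lambda_0+\lambda_j-\lambda_k-\lambda_l),$$
all greater than $1$. So the distance from $\theta$ to the odd vectors exceeds $1$, and no $\theta_i$ is an integer. Theorem B, applied to a translate of $\theta$ by $L$, shows that $S_\theta$ has smooth unitary points. Hence they form $B$.

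A Heun equation with unitary monodromy defines a metric of curvature $1$ with angles $2\pi|\theta_i|$ and area $2\pi(\sum|\theta_i|-2)$. This is impossible for $\theta\in V$.

Now let $\theta\notin V$. Then $\sum|\theta_i|>2$, for otherwise some $|\theta_i|>1$, and $\theta$ is within distance $1$ of $e_i$ or $-e_i$. Theorem B gives a metric, and the Schwarzian derivative of its developing map gives a Heun equation with monodromy in $B$.
\medskip

Next we count Heun points for finite orbits. For generic parameters the local statements below follow from Jimbo's asymptotics \cite{J}. We prove them directly because we need all parameters.

\stm{Proposition 4.}{Let $O\subset S_\theta$ be an orbit of $d$ smooth points, and let $N$ be the number of Heun points on the $d$-sheeted covering of $D$ defined by $O$. Then
\begin{equation}\label{count}
4N=d\,\theta\cdot\theta-\sum_{X\in O}\sum_{j}\sigma_j(X)^2,
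\end{equation}
where $2\cos\pi\sigma_j(X)=X_j$, and the following holds.

(i) If $P_j(X_j)\neq0$, then $0<\sigma_j(X)<1$.

(ii) If $T_jX=X$, then $\sigma_j(X)$ is a form $\ell$ with $2\cos\pi\ell=X_j$. If there are several such forms, then $X_j=\pm2$, and $\sigma_j(X)$ is the one of largest absolute value.}

{\em Proof.} The function $u$ is algebraic. Consider the Puiseux expansion of a branch at $t=0$, so $j=2$; the points $1$ and $\infty$ are symmetric to this one.

If $u_1$ is bounded, then $w=-tu_1'\to0$ and $tw'\to0$, and $u_2$ has a limit $\sigma^2$. By (\ref{ode}), $F=F_1=0$ in the limit. So the discriminant vanishes, and we can take $\sigma=\ell$ for one of the forms.

Otherwise $u_1\sim Ct^{-\sigma}$ with $\sigma>0$. Then $w\sim\sigma u_1$ and $u_2'\sim-\sigma u_1$, so $u_2=o(u_1)$. Dividing $w^2=F$ by $u_1^2$ we obtain $u_2\to\sigma^2$. As $u_2$ is bounded, $\sigma<1$, and the branch is ramified.

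In both cases $tu_1\to0$ and $tw\to0$. Put $\epsilon=\sqrt t$, $z=\epsilon\zeta$ and $\Lambda=A_1+A_3$. Then (\ref{system}) becomes
$$\frac{d\Psi}{d\zeta}=\left(\frac\Lambda\zeta+\frac{\epsilon A_3}{\zeta(\zeta-\epsilon)}+\frac{\epsilon A_2}{\epsilon\zeta-1}\right)\Psi.$$
The products of $\Lambda$ with $A_2,A_3$ are affine in $u_2$, and $\langle A_2,A_3\rangle$ is affine in $u_1$. So by $(*)$ we may assume that $(\Lambda,\epsilon A_3,\epsilon A_2)\to(\Lambda_0,0,0)$ along a sequence $t\to0$, where $\Lambda_0$ has eigenvalues $\pm\sigma/2$. The monodromy along $|\zeta|=1$ gives $X_2=2\cos\pi\sigma$. This proves (i). A point fixed by $T_2$ gives an unramified branch, which proves the first part of (ii).

If $X_2\neq\pm2$, a fixed point is the center of the conic (\ref{conic}). It would be singular if $X_2$ were a multiple root of $P_2$, so the form is unique.

Let $X_2=\pm2$, and suppose that several forms give this value. Using $W$, we may assume that the two largest are $\theta_1\pm\theta_3$, with integers $\theta_1,\theta_3\geq0$. Then $M_1$ and $M_3$ have a common eigenvector. As they are not scalar, the corresponding solution has the larger exponent at both singular points. So it equals $\zeta^{\theta_1/2}(\zeta-\epsilon)^{\theta_3/2}\phi(\zeta)$, with $\phi$ holomorphic for $|\zeta|<1/|\epsilon|$. Normalize $\phi$ to have maximum $1$ on the unit circle. In the limit we obtain a non-zero entire solution of
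$$\zeta\phi'=\big(\Lambda_0-(\theta_1+\theta_3)/2\big)\phi.$$
Its lowest Taylor coefficient shows that $|\sigma|\geq\theta_1+\theta_3$, which completes (ii).

Finally, let $h=tu_1+(t-1)u_2$. By (\ref{ode}),
$$u_1=h-(t-1)h',\qquad u_2=th'-h,\qquad w=t(t-1)h''.$$
So $h$ has the same poles as $u$, and $w^2=F$ shows that at each of them $h\sim4t_0(t_0-1)/(t-t_0)$. Thus the differential $h\,dt/(t(t-1))$ has residue $4$ at each Heun point. Each sheet contributes $\sigma_2^2$, $\sigma_1^2$ and $\sigma_3^2-\theta\cdot\theta$ to its residues over $0$, $1$ and $\infty$. The residue theorem gives (\ref{count}).
\medskip

Call two pairs $(\theta,X)$ {\em equivalent} if they are related by $W$ and by renumbering the singular points. Being missed is invariant under equivalence. If $v$ is odd, multiplication of the $M_i$ by signs identifies $S_{\lambda-e_0}$ with $S_{\lambda+v}$, and we denote corresponding orbits by the same letter. Each odd vector is congruent modulo $L$ to exactly one $e_i$. In this notation the classification of Lisovyy and Tykhyy \cite{LT} reads as follows.

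\stm{Theorem C.}{A pair with a finite orbit of smooth points is equivalent to a pair $(\lambda+v,X)$ with $v$ odd and $X\in O$, where $O\subset S_{\lambda-e_0}$ is one of the following orbits, of length $d$.

Three families, with complex $a,b$ for which the listed points are distinct:
$$\begin{array}{lll}
d=2,&\lambda=(a,a,b,b),&(-2\cos2\pi a,0,0),\ (2\cos2\pi b,0,0);\\
d=3,&\lambda=(2a,a,a,1/3),&(0,0,1),(\omega,0,1),(0,\omega,1),\quad\omega=-2\cos3\pi a;\\
d=4,&\lambda=(3a,a,a,a),&(1,1,1),(\omega,1,1),(1,\omega,1),(1,1,\omega),\quad\omega=-2\cos4\pi a.
\end{array}$$

Picard orbits with $d\geq5$: here $\lambda=0$ and $X=-2(\cos2\pi\mu,\cos2\pi\nu,\cos2\pi(\mu+\nu))$ with rational $\mu,\nu$.

Forty-five sporadic orbits with $d\geq5$ and rational $\lambda_i\geq0$, $\sum\lambda_i<1$.}

All orbits with $d\geq5$ lie in $B$. This is clear for Picard orbits. Of the sporadic ones, $41$ come from finite subgroups of $SU(2)$ \cite{B2,B3}. The other four \cite{B1,B3} have
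$$\lambda=(2,1,1,1)/7,\quad(17,1,1,1)/42,\quad(5,5,5,1)/42,\quad(7,3,3,3)/21.$$
Each of them contains a point with $X_1=0$, and $s=1/2$ satisfies (\ref{range}).

In all cases of Theorem C, a point $X\in O$ fixed by $T_j$ has $X_j=2\cos\pi(\theta_0+\theta_j)$ or $X_j=2\cos\pi(\theta_k+\theta_l)$, where $\theta=\lambda+v$. In $B$ these are the two ends of (\ref{range}). We attach to such a point the {\em edge} $0j$ or $kl$, respectively. Let $m_{ik}$ be the multiplicity of the edge $ik$, and put
$$Q(\theta)=d\,\theta\cdot\theta-\sum_{i<k}m_{ik}(\theta_i+\theta_k)^2.$$
The edges of the three families are $\{01,23\}$, $\{01,02\}$ and $\{01,02,03\}$. Let $N(v)$ be the number of Heun points for $(\lambda+v,O)$.

\stm{Proposition 5.}{If $v\equiv e_i$ modulo $L$, then
\begin{equation}\label{quad}
4N(v)\leq Q(\lambda+v)-Q(\lambda-e_i).
\end{equation}
Equality holds if no point of $O$ has a coordinate $\pm2$. Otherwise, for a suitable choice of $\lambda$, there is a set $R_0\subset R$ of mutually orthogonal vectors with $r\cdot(\lambda+v)\in\Z$ for $r\in R_0$, and equality holds when all these integers are non-positive. For $d\geq5$ we have $R_0=\{e_k:\lambda_k=0\}$.}

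The condition on the signs can always be achieved by reflections in vectors of $R_0$. These preserve $N$ and the coset $\lambda+v+L$.
\medskip

{\em Proof.} First, if $T_jX\neq X$, then $P_j(X_j)\neq0$. In $B$, such a point has $s$ in the open interval (\ref{range}); for the ends $X_j=\pm2$ we use that a periodic point of $T_j$ on these planes is fixed \cite{LT}. In the three families, such a point has $X_j\in\{0,\pm1\}$, and $X-T_jX$ is proportional to a real vector. But the two lines of a degenerate conic (\ref{conic}) with this $X_j$ are $T_j$-invariant and have non-real directions.

By Proposition 4(i), the terms of (\ref{count}) coming from these points depend only on $v$ modulo $L$. In the families they do not depend on $a,b$.

By Proposition 4(ii), a fixed point contributes the square of the form attached to its edge, unless $X_j=\pm2$. For $d\geq5$, this exception means that both $\lambda$'s on the edge vanish. In the families we can then choose $a=0$ or $b=0$ for $d=2$, $a\in\{0,1\}$ for $d=3$, and $a\in\{0,1/4\}$ for $d=4$. Take $R_0=\{\one/2-e_j\}_{j=1}^3$ if $d=4$ and $a=1/4$, and $R_0=\{e_k:\lambda_k\in\Z\}$ in the other cases.

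In each case the competing forms are $(r\pm r')\cdot\theta$ with $r,r'\in R_0$, and the plus sign gives the form of the edge. This form has the largest absolute value when both products are non-positive.

Thus (\ref{quad}) and the cases of equality hold with some constant in place of $Q(\lambda-e_i)$. To find the constant, take $v=-e_i$. For $d\geq5$ we have $\lambda-e_i\in V$ and $O\subset B$, so $N=0$ by Proposition 3. In the families the same holds for small positive $a,b$, and $Q(\lambda-e_i)$ does not depend on $a,b$.
\medskip

For $d\geq5$ the formula gives, in particular,
\begin{equation}\label{n}
n_i:=N(e_i)=d\lambda_i-\sum_km_{ik}(\lambda_i+\lambda_k).
\end{equation}
Integrality conditions of this kind were found by Iwasaki \cite{I2}.

Twelve of the sporadic orbits have no edges; their lengths are $7$, $10$, $12$, $15$, $15$, $16$, $24$, $30$, $30$, $40$, $40$, $72$. The table lists the other $33$. Exponents are multiplicities, and $\Delta$ stands for $12,13,23$.

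\begin{center}\footnotesize
$\begin{array}{r|l|l|l||r|l|l|l}
d&\lambda&\mbox{edges}&n&d&\lambda&\mbox{edges}&n\\ \hline
5&(4,3,3,1)/15&03&1,1,1,0&12&(17,11,7,1)/60&02,13&3,2,1,0\\
5&(2,1,0,0)/5&23^2&2,1^*,0,0&12&(23,13,5,5)/60&01&4,2,1,1\\
6&(13,5,1,1)/30&01,12,13&2,0,0^*,0^*&12&(11,5,5,1)/60&03&2,1,1,0\\
6&(7,7,5,1)/30&02,12,23&1,1,0,0^*&12&(11,3,3,1)/30&03,12&4,1,1,0\\
6&(1,1,0,0)/6&23^2&1,1,0,0&12&(1,1,0,0)/6&23^2&2,2,0,0\\
6&(5,5,1,1)/24&02,13&1,1,0,0&15&(7,2,0,0)/15&23^4&7,2,0,0\\
6&(5,1,0,0)/12&01,23^2&2,0^*,0,0&15&(4,1,0,0)/15&23^4&4,1,0,0\\
8&(7,5,1,1)/20&02,03&2,2,0,0&18&(1,0,0,0)/3&\Delta^2&6,0,0,0\\
8&(5,3,3,1)/20&13,23&2,1,1,0&18&(17,1,1,1)/42&01,02,03&6,0,0,0\\
8&(7,3,3,1)/24&03&2,1,1,0&18&(5,5,5,1)/42&03,13,23&2,2,2,0\\
8&(1,1,0,0)/4&23^2&2,2,0,0&18&(7,3,3,3)/21&\Delta&6,2,2,2\\
9&(8,1,1,1)/15&01,02,03&3,0,0,0&20&(19,9,9,1)/60&03&6,3,3,0\\
9&(2,2,2,1)/15&03,13,23&1,1,1,0&20&(13,7,3,3)/60&01&4,2,1,1\\
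10&(7,7,7,3)/30&03,13,23&2,2,2,0&20&(3,3,0,0)/10&23^4&6,6,0,0\\
10&(9,1,1,1)/30&01,02,03&2,0,0,0&20&(1,1,0,0)/10&23^4&2,2,0,0\\
10&(3,0,0,0)/5&\Delta^2&6,0^*,0^*,0^*&36&(1,1,0,0)/6&23^4&6,6,0,0\\
10&(1,0,0,0)/5&\Delta^2&2^*,0,0,0&&&&
\end{array}$
\end{center}

The values of $d$ and $\lambda$ come from \cite{B1,B2,B3,LT}; the alcove point in Boalch's tables is $(1-\lambda_0,\lambda_1,\lambda_2,\lambda_3)$, scaled by $60$. An edge with $\lambda_i+\lambda_k>0$ corresponds to the center of a conic, so its multiplicity is $0$ or $1$. These multiplicities are determined, up to symmetry, by the requirement that the numbers (\ref{n}) be non-negative integers. The remaining multiplicities are then read from the numbers of unramified branches over $0,1,\infty$ in the same sources. The stars are used in the next statement.

We can now state our results. The first one concerns Heun's equation.

\stm{Theorem 1.}{Let $X$ be a smooth point of $S_\theta$. The pair $(\theta,X)$ is missed if and only if $\theta\in V$ and $X\in B$, or it is equivalent to a pair $(\lambda+v,X)$ of Theorem C in one of the following cases:

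$d=2$ and $v=e_0$;

$d=3$ and $v=e_0,\ e_1,\ -e_3$ or $(1,1,0,-1)$;

$d=4$ and $v=e_0,\ e_1$ or $2e_0+e_1$;

the orbit is in the table, $n_i=0$, and $v=e_i$;

the orbit is in the table, $n_i$ carries a star, and $v=e_i-\one$.}

The second one is our main result.

\stm{Theorem 2.}{Let $y$ be a non-Riccati solution of (\ref{pvi}) with monodromy $X$.

(a) If $\alpha=0$, then $y$ has no poles if and only if $((1,\kappa_1,\kappa_2,\kappa_3),X)$ is listed in Theorem~1. In particular, a transcendental $y$ has no poles if and only if $\kappa_1,\kappa_2,\kappa_3$ are real, $|\kappa_1|+|\kappa_2|+|\kappa_3|<1$, and $X\in B$.

(b) If $\alpha\neq0$ and $y$ has no poles, then $y$ is algebraic with $d\leq20$ branches. Up to signs of the $\kappa_i$ and permutations of $\kappa_1,\kappa_2,\kappa_3$, the complete list of $(\kappa_0;\kappa_1,\kappa_2,\kappa_3)$ for such solutions consists of nine families
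$$\begin{array}{ll}
d=2:&(a;a,b,b),\quad(a;b,1/2,1/2);\\
d=3:&(2a;a,a,1/3),\quad(a;2a,a,1/3),\quad(2a+1;a+1,a,1/3);\\
d=4:&(3a;a,a,a),\quad(a;3a,a,a),\quad(3a+1;a+1,a,a),\quad(a;a,a,1/2),
\end{array}$$
and $29$ isolated cases
$$\begin{array}{ll}
d=5:&(1;4,3,3)/15,\ (2;3,1,1)/5;\\
d=6:&(1;13,5,1)/30,\ (5;13,1,1)/30,\ (3;9,5,3)/15,\ (5;19,11,7)/30,\\
&(1;7,7,5)/30,\ (5;7,7,1)/30,\ (3;6,6,5)/15,\ (5;13,13,11)/30,\\
&(1;5,5,1)/24,\ (1;5,0,0)/12,\ (4;8,3,3)/12,\ (3;9,4,4)/12;\\
d=8:&(1;7,5,1)/20,\ (1;5,3,3)/20,\ (1;7,3,3)/24;\\
d=9:&(1;8,1,1)/15,\ (1;2,2,2)/15;\\
d=10:&(3;7,7,7)/30,\ (1;9,1,1)/30,\ (1;4,1,1)/5,\ (3;2,2,2)/5;\\
d=12:&(1;17,11,7)/60,\ (1;11,5,5)/60,\ (1;11,3,3)/30;\\
d=18:&(1;17,1,1)/42,\ (1;5,5,5)/42;\\
d=20:&(1;19,9,9)/60.
\end{array}$$
In a family, the solution without poles is the one whose orbit of length $d$ exists for generic $a,b$; values at which this orbit collapses to a point are excluded. In an isolated case, every non-Riccati solution with $d$ branches is free of poles.}

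{\em Proof of Theorem 1.} Infinite orbits are covered by Proposition 3. For finite orbits we have to solve $N(v)=0$. By Proposition 5, every zero of the right-hand side of (\ref{quad}) is a solution, and every solution is such a zero after reflections in $R_0$.
\medskip

{\em The three families.} The right-hand side of (\ref{quad}) is
$$\begin{array}{ll}
d=2:&(v_0-v_1)^2+(v_2-v_3)^2-1,\\[2pt]
d=3:&\frac12(2v_1-v_0)^2+\frac12(2v_2-v_0)^2+3v_3^2+2v_3-C_i,\qquad C=(1,2,2,1),\\[2pt]
d=4:&\frac13\sum_j(3v_j-v_0)^2-C_i,\qquad C=(1,3,3,3).
\end{array}$$
These expressions do not change when we add to $v$ the vectors $(1,1,0,0)$ and $(0,0,1,1)$, or $(2,1,1,0)$, or $(3,1,1,1)$, respectively. Such an addition amounts to an integer shift of $a$ or $b$. Modulo these vectors the odd zeros are
\begin{equation}\label{zeros}
\begin{array}{ll}
d=2:&\pm e_0,\ \pm e_2;\\
d=3:&\pm e_0,\ \pm e_1,\ \pm e_2,\ -e_3,\ (1,1,0,-1),\ (1,0,1,-1);\\
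d=4:&\pm e_0,\ \pm e_j,\ \pm(2e_0+e_j).
\end{array}
\end{equation}
Changing the signs of $a,b$ and renumbering gives the first three cases of the theorem.
\medskip

For $d\geq5$ the vectors $v=-e_i$ are zeros, and they belong to the case $\theta\in V$, $X\in B$. We look for the other zeros.
\medskip

{\em Picard orbits.} Let $q$ be the least common denominator of $\mu,\nu$. Adding half-integers only changes signs of the $X_j$, so we may assume that $q$ is odd or divisible by $4$. Let $\varphi=\varphi(q)$ be Euler's function, and $\psi=q\prod_{p|q}(1+1/p)$, where $p$ runs over primes. The vectors of order $q$ form one orbit for odd $q$ and three orbits of equal length for even $q$ \cite{EGH}. The edges come from the points where $\mu$, $\nu$ or $\mu+\nu$ lies in $\Z/2$.

For odd $q$ we obtain $d=\varphi\psi/2$ and the edges $01,02,03$, each of multiplicity $\varphi/2$. Here $d\geq5$ gives $\psi\geq6$. For $4|q$ we obtain $d=\varphi\psi/6$ and two disjoint edges of multiplicity $\varphi/2$. Here $\psi\geq12$. Since
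\begin{equation}\label{star}
\sum_j(v_0+v_j)^2\leq4|v|^2,\qquad(v_0+v_1)^2+(v_2+v_3)^2\leq2|v|^2,
\end{equation}
in both cases $Q(v)\geq d|v|^2/3$, while $Q(e_i)<d$. So a zero has $|v|^2<3$, that is, $v=\pm e_i\in V$.
\medskip

{\em Sporadic orbits.} If there are no edges, then $N(v)=0$ means $|\lambda+v|=|\lambda-e_i|$. As $V$ is the Voronoi cell of $L$, this means $\lambda+v\in V$.

For an orbit in the table, put $m_i=\sum_km_{ik}$. By (\ref{n}), the right-hand side of (\ref{quad}) equals
\begin{equation}\label{expanded}
Q(v)+2n\cdot v-d+m_i+2n_i.
\end{equation}
As $n_k\geq0$ and $m_{ik}\geq0$, this does not increase when each $v_k$ is replaced by $-|v_k|$. So we first take $v=-p$ with all $p_k\geq0$. Then (\ref{quad}) is an equality.

The first inequality in (\ref{star}) also holds for the edges $\Delta$. Hence in every row $Q(\theta)\geq d|\theta|^2/5$ for real $\theta$. Also $|\lambda|\leq3/5$ in every row. So a zero satisfies
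$$|\lambda+v|^2\leq5(1+|\lambda|^2)\leq34/5,$$
and $|v|^2<11$. As $|v|^2$ is odd, $|v|^2\leq9$. Put $M=\sum_{i<k}m_{ik}$ and $T=(d-\sum n_k)/2$. Apart from $p=e_i$, the possible vectors and the values given by (\ref{expanded}) are as follows, with distinct indices $i,k,l\in\{0,1,2,3\}$:
$$\begin{array}{l|l}
p&N(-p)\\ \hline
\one-e_i&T+n_i+m_i-M\\
e_i+2e_k&N_{ik}:=d-n_k-m_k-m_{ik}\\
\one+e_i&d+T-M-m_i\\
3e_i&2d-n_i-2m_i\\
e_i+2e_k+2e_l&N_{ik}+N_{il}-2m_{kl}
\end{array}$$
Inspection of the table shows that the last four expressions are always positive, and that the first one vanishes exactly at the stars.

It remains to restore the signs. For $p=e_i$ we have $N(e_i)=n_i$. In a starred case, changing the sign of $v_k$ with $\lambda_k=0$ gives an equivalent pair. Changing other signs increases $N$: either some $k$ with $n_k>0$ is affected, or the two ends of an edge acquire opposite signs. This proves Theorem 1.
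\medskip

{\em Proof of Theorem 2.} By Proposition 1, $y$ has no poles exactly when both pairs $(\kappa\pm e_0,X)$ are missed.

If $\kappa_0=0$, the two pairs are equivalent. The vector $(1,\kappa_1,\kappa_2,\kappa_3)$ lies in $V$ exactly when the $\kappa_j$ are real and $\sum|\kappa_j|\leq1$. Then $\lambda=(0,|\kappa_1|,|\kappa_2|,|\kappa_3|)$, so $B$ exists exactly when this inequality is strict. This proves (a).

Let $\kappa_0\neq0$. The vectors $\kappa\pm e_0$ cannot both lie in $V$, so the orbit is finite by Proposition~3. After an equivalence the two vectors become $\lambda+v$ and $\lambda+v-2r$, with $r\in R$.

Their products with a vector of $R_0$ are integers which differ by at most $2$. They can have strictly opposite signs only if this vector is $\pm r$ and $\kappa_0=0$. So the same reflections make (\ref{quad}) an equality for both vectors.

Thus the solutions without poles correspond to the pairs $v$, $v-2r$ of zeros of the right-hand side of (\ref{quad}). As $W$ is transitive on $R$, every such pair gives a solution. Its parameters are, up to signs,
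\begin{equation}\label{kappa}
\kappa_0=r\cdot(\lambda+v-r),\qquad\kappa_j=r_j\cdot(\lambda+v-r),
\end{equation}
where $\pm r_1,\pm r_2,\pm r_3$ are the vectors of $R$ orthogonal to $r$.

For $d\leq4$ we take the differences of the vectors (\ref{zeros}), allowing for the shifts. Up to the symmetries of the families, the pairs are the following. The last column is (\ref{kappa}), after an affine change of $a,b$.
$$\begin{array}{c|ll|l}
d&(v,\,2r)&&\kappa\\ \hline
2&(e_0,\,2e_0),&(e_0,\,(1,-1,1,1))&(a;a,b,b)\\
2&(e_0,\,\one)&&(a;b,1/2,1/2)\\
3&(e_0,\,2e_0),&(-e_3,\,(1,1,1,-1))&(2a;a,a,1/3)\\
3&(e_1,\,2e_1),&(e_1,\,(-1,1,-1,1))&(a;2a,a,1/3)\\
3&(e_1,\,-2e_0),&(e_1,\,\one)&(2a+1;a+1,a,1/3)\\
4&(e_0,\,2e_0),&(-e_0,\,\one)&(3a;a,a,a)\\
4&(e_1,\,2e_1),&(2e_0+e_1,\,(1,1,-1,-1))&(a;3a,a,a)\\
4&(e_1,\,-2e_0),&(e_1,\,\one)&(3a+1;a+1,a,a)\\
4&(-e_1,\,(1,-1,1,1))&&(a;a,a,1/2)
\end{array}$$

For $d\geq5$, put $c=(1-\sum\lambda_k)/2$. A pair whose members differ by $2e_k$ with $\lambda_k=0$ gives $\kappa_0=0$. By the proof of Theorem 1, the other pairs are of three kinds, up to signs of the coordinates with $\lambda_k=0$. In each of them $k$ runs over the three indices different from $i$.

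The pair $\{e_i,-e_i\}$, with $n_i=0$ and $\lambda_i>0$, gives $\kappa=(\lambda_i;\lambda_k)$. The table contains $20$ such cases, up to permutations.

The pair $\{-e_i,e_i-\one\}$, with $n_i$ starred, gives $\kappa=(c+\lambda_i;\,c+\lambda_k)$. There are $6$ such cases.

The pair $\{e_i,e_i-\one\}$, with $n_i=0$ starred, gives $\kappa=(c;\,c+\lambda_i+\lambda_k)$. This coincides with the previous kind when $\lambda_i=0$, and gives $3$ new cases.

These are the $29$ isolated cases. Finally, $d$ and $\lambda$ determine the row of the table, and the last column, with its stars, is invariant under the permutations which preserve $\lambda$. This gives the last assertion of (b).
\medskip

{\bf Remarks.}
\medskip

1. By symmetry, Theorem 2 tells us which of the four values any non-Riccati solution omits. A transcendental one omits none of them unless $\kappa$ is real, $\sum|\kappa_i|<1$ and $X\in B$. In that case it omits exactly those $x_i$ for which $\kappa_i=0$. For $\kappa=0$ these are the Picard solutions with real parameters which appear in \cite{EGH}. The algebraic solutions found there for $\kappa\neq0$ belong to the families $(a;a,b,b)$, $(3a;a,a,a)$ and $(a;3a,a,a)$.

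For $\kappa=\lambda$, a sporadic solution takes the value $x_i$ at exactly $n_i$ points. For example, the solution with $18$ branches and $\kappa=(17,1,1,1)/42$ omits exactly three values.
\medskip

2. The two families with $d=2$ are $y=\sqrt t$ and $y=(b/a)\sqrt t$. The case $(1;17,11,7)/60$ is Boalch's generic icosahedral solution, in the form given in \cite{I2}:
$$y=\frac{3s(3s-4)(s^2+1)(3s^2-2s+4)}{2(2s-1)^2(9s^2+4)},\qquad
t=\frac{27s^5(s^2+1)^2(3s-4)^3}{4(2s-1)^3(9s^2+4)^2}.$$
Every pole of $y$ is indeed a pole of $t$.
\medskip

3. Propositions 1--4 and the statements about transcendental solutions do not use the computer-assisted Theorem C. For $\sum|\kappa_i|<1$, the component $B$ is one of those studied by Deroin and Tholozan \cite{DT}. Unitary monodromy was used in \cite{CKL} to exclude poles on the real axis.
\medskip

4. The restriction to non-Riccati solutions cannot be dropped from Theorem 2. For any complex $k$ and $C\neq0$, the function $y=Ct^k$ has no zeros or poles in $D$, and (unless $y\equiv1$ or $y\equiv t$) it solves (\ref{pvi}) with $\kappa=(0,0,k,1-k)$. Listing the Riccati solutions without poles is a problem about zeros of hypergeometric functions and their Wronskians, which we leave open.

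\begin{thebibliography}{99}\small
\bibitem{BG} R. Benedetto and W. Goldman, The topology of the relative character varieties of a quadruply-punctured sphere, Experiment. Math. 8 (1999).
\bibitem{B1} P. Boalch, From Klein to Painlev\'e via Fourier, Laplace and Jimbo, Proc. London Math. Soc. 90 (2005).
\bibitem{B2} P. Boalch, The fifty-two icosahedral solutions to Painlev\'e VI, arXiv:math/0406281.
\bibitem{B3} P. Boalch, Some explicit solutions to the Riemann--Hilbert problem, arXiv:math/0501464.
\bibitem{CL} S. Cantat and F. Loray, Holomorphic dynamics, Painlev\'e VI equation and character varieties, arXiv:0711.1579.
\bibitem{CKL} Z. Chen, T.-J. Kuo and C.-S. Lin, Unitary monodromy implies the smoothness along the real axis for some Painlev\'e VI equation, I, arXiv:1610.01299.
\bibitem{CKLW} Z. Chen, T.-J. Kuo, C.-S. Lin and C.-L. Wang, Green function, Painlev\'e VI equation, and Eisenstein series of weight one, J. Differential Geom. 108 (2018).
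\bibitem{DT} B. Deroin and N. Tholozan, Supra-maximal representations from fundamental groups of punctured spheres to $PSL(2,\R)$, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{EGH} A. Eremenko, A. Gabrielov and A. Hinkkanen, Exceptional solutions to the Painlev\'e VI equation, arXiv:1602.04694.
\bibitem{FG} G. Faraco and S. Gupta, Monodromy of Schwarzian equations with regular singularities, arXiv:2109.04044.
\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, The monodromy groups of Schwarzian equations on closed Riemann surfaces, Ann. of Math. 151 (2000).
\bibitem{IIS0} M. Inaba, K. Iwasaki and M.-H. Saito, B\"acklund transformations of the sixth Painlev\'e equation in terms of Riemann--Hilbert correspondence, Int. Math. Res. Not. (2004).
\bibitem{IIS} M. Inaba, K. Iwasaki and M.-H. Saito, Dynamics of the sixth Painlev\'e equation, in: Th\'eories asymptotiques et \'equations de Painlev\'e, Soc. Math. France, 2006.
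\bibitem{I1} K. Iwasaki, Finite branch solutions to Painlev\'e VI around a fixed singular point, arXiv:0704.0679.
\bibitem{I2} K. Iwasaki, On algebraic solutions to Painlev\'e VI, arXiv:0809.1482.
\bibitem{J} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS 18 (1982).
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981).
\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{LT} O. Lisovyy and Yu. Tykhyy, Algebraic solutions of the sixth Painlev\'e equation, arXiv:0809.4873.
\bibitem{LSS} F. Loray, M.-H. Saito and C. Simpson, Foliations on the moduli space of rank two connections on the projective line minus four points, S\'emin. Congr. 27, Soc. Math. France, 2013.
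\bibitem{MP} G. Mondello and D. Panov, Spherical metrics with conical singularities on a $2$-sphere: angle constraints, arXiv:1505.01994.
\bibitem{O} K. Okamoto, Studies on the Painlev\'e equations I, Ann. Mat. Pura Appl. 146 (1987).
\end{thebibliography}

\end{document}
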